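\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\HH{\mathbb{H}}
\def\SL{{\rm SL}}
\def\ga{\gamma}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Linear congruences and a single cusp]{Ruling out linear congruences modulo $2$ and $3$ at a single cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ahlgren and Kim showed that the coefficients of the mock theta functions $f(q)$ and $\omega(q)$ do not vanish modulo $3$ on any arithmetic progression, and they obtained analogues modulo $2$ and $3$ for weakly holomorphic modular forms. We deduce all of these results from one calculation at one cusp, with no Dedekind sums and no reduction of the modulus of the progression. We also give a short proof, without algebraic geometry, of the case of the $q$-expansion principle which is needed.
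\end{abstract}

\maketitle

\section{Introduction}

The partition function $p(n)$ is generated by the reciprocal of
\[
\eta(z):=q^{1/24}\prod_{n\ge1}(1-q^n),\qquad q:=e^{2\pi iz}.
\]
It satisfies many linear congruences, beginning with Ramanujan's $p(5n+4)\equiv0\pmod 5$. Radu \cite{Radu1} settled a conjecture of Subbarao by showing that it satisfies none modulo $2$, and he proved the same modulo $3$. Ahlgren and Kim \cite{AK} carried his method over to the third order mock theta functions
\begin{align*}
f(q)&=\sum_{n\ge0}a(n)q^n:=\sum_{n\ge0}\frac{q^{n^2}}{(1+q)^2(1+q^2)^2\cdots(1+q^n)^2},\\
\omega(q)&=\sum_{n\ge0}c(n)q^n:=\sum_{n\ge0}\frac{q^{2n^2+2n}}{(1-q)^2(1-q^3)^2\cdots(1-q^{2n+1})^2}.
\end{align*}
(The series for $\omega$ is misprinted in the arXiv version of \cite{AK}; the function studied there is this one.) The purpose of this note is to give a simpler proof of their three theorems.

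\begin{theorem}\label{thmf}
If $m\ge1$ and $t$ are integers, then $\sum a(mn+t)q^n\not\equiv0\pmod3$.
\end{theorem}

\begin{theorem}\label{thmomega}
If $m\ge1$ and $t$ are integers, then $\sum c(mn+t)q^n\not\equiv0\pmod3$.
\end{theorem}

The third theorem concerns weakly holomorphic modular forms of the two shapes
\begin{equation}\label{shapes}
F\in\eta^B\cdot M_k^!(\Gamma_0(N),\chi)\qquad\text{or}\qquad F(z)=\prod_{\delta\mid N}\eta(\delta z)^{r_\delta}.
\end{equation}
Here $B\in\Z$, $k\in\frac12\Z$, and in the second case we put $B:=\sum\delta r_\delta$. Let $Q_{m,B}$ be the integer obtained from $m$ by deleting all factors of $2$ if $2\nmid B$, and all factors of $3$ if $3\nmid B$.

\begin{theorem}\label{thmeta}
Let $\ell\in\{2,3\}$, and let $F$ be as in \eqref{shapes} with $\ell\nmid B$. Assume that
\[
F=\sum_{n\ge n_0}A(n)q^{n+B/24},\qquad A(n_0)=1,\qquad n_0+B/24<0,
\]
where the $A(n)$ are rational and $\ell$-integral. If $m\ge1$ and $(Q_{m,B},N)=1$, then $\sum A(mn+t)q^n\not\equiv0\pmod\ell$ for every integer $t$.
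\end{theorem}

\begin{remark}
This contains both the third theorem of \cite{AK}, without its hypothesis $\ell\nmid N$, and its corollary on eta-quotients. In all three theorems one obtains infinitely many non-zero coefficients by passing to subprogressions modulo $mP$, where $P$ is a large prime.
\end{remark}

The proofs in \cite{AK} have three stages. A calculation with Dedekind sums gives the transformation law of the series attached to a progression. That law, a covering argument, and a theorem of Deligne and Rapoport \cite{DR} remove powers of $2$ and $3$ from $m$. Finally, the expansion of the resulting series at a cusp contradicts a second theorem from \cite{DR}. This is done separately for each of the three theorems. The same outline underlies later work of Andersen \cite{Andersen} and L\"obrich \cite{Lobrich}, and Garthwaite and Jameson \cite{GJ} build on the same transformation laws. Raum \cite{Raum1,Raum2} has recast the passage between progressions in terms of representations of the metaplectic group, again relying on \cite{DR}.

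We go directly to a cusp, and obtain the three theorems as special cases of one statement. Call a function on the upper half-plane $\HH$ \emph{modular} if it transforms like a power of $\eta$ under some principal congruence subgroup and grows at most exponentially at the cusps (see Section~2 for details). It need not be holomorphic. Write $y:=\operatorname{Im}z$.

\begin{theorem}\label{general}
Let $\ell$ be any prime, let $N$ be a positive integer, and let $\kappa,\mu\in\Q$ with $\mu>0$. Suppose that
\begin{equation}\label{expansion}
F(z)=\sum_{n\ge n_0}A(n)q^{n+\kappa}+\sum_{\substack{n\in\Z\\ \mu n^2+\kappa\in\Z}}\beta_n(y)q^{-\mu n^2}
\end{equation}
is modular, where the $A(n)$ are rational and $\ell$-integral. Suppose that the limit
\[
u_\ga:=\lim_{y\to\infty}q^\mu\,(F|\ga)(z)
\]
exists for each $\ga\in\Gamma_0(N)$, and that it is an algebraic number prime to $\ell$ when the lower left entry of $\ga$ is a power of $\ell N$.

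Let $m\ge1$ and $t$ be integers such that $-(t+\kappa)/\mu$ is the square of a $p$-adic unit for each prime $p\mid(m,\ell N)$. Then
\[
\sum A(mn+t)q^n\not\equiv0\pmod\ell.
\]
\end{theorem}

Here are two further applications.

\begin{example}
For $F=1/\eta$ we may take $N=1$ and $\mu=-\kappa=1/24$. This gives Radu's theorem for $\ell=2,3$. It also gives his theorem \cite{Radu2} that a congruence $p(mn+t)\equiv0\pmod\ell$ with $\ell\ge5$ forces $\ell\mid m$ and $\leg{1-24t}{\ell}\ne1$. Taking $\ell\ge5$ in Section~4 gives Andersen's analogues \cite{Andersen} for $f$ and $\omega$.
\end{example}

\begin{example}
For Andrews' two-colored Frobenius partitions we have $\sum c\phi_2(n)q^{n-1/12}=\theta/\eta^2$, where $\theta:=\sum_{n\in\Z}q^{n^2}$. Linear congruences for $c\phi_2$ modulo $3$ are excluded in \cite{AK} for odd $m$, and it is suggested there that this restriction can be lifted. The value of $\theta$ at a cusp with odd denominator is $2^{-1/2}$ times a root of unity. So Theorem~\ref{general} applies with $\ell=3$, $N=1$ and $\mu=-\kappa=1/12$. Since $1-12t\equiv1\pmod3$, it covers every $m$ and $t$.
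\end{example}

The idea of the proof is as follows. The part of $F$ supported on a progression is an average of $m$ translates of $F$. Let $m_1$ be the part of $m$ composed of primes dividing $\ell N$. At a cusp $a/c$, with $c$ a high power of $\ell N$, exactly $m_1$ of the translates have a pole of the largest order. For a suitable $a$ their contributions are equal. The leading coefficient of the average is then $u_\ga m_1/m$, and the powers of $\ell$ cancel.

The strategy of playing such a pole against the $q$-expansion principle is Radu's \cite{Radu1}, as is the observation that squares govern the problem. We remove the non-holomorphic part as in \cite{AK}. Cusps at which several terms add in phase appear for $\ell\ge5$ in \cite{Andersen}, which follows \cite{Radu2}; there the modulus is reduced first and the phases are found with Dedekind sums. Lemma~\ref{shift}(b) below is a close relative of a computation in \cite[\S2]{Raum1}. Our contribution is to choose the cusp so that the first two stages disappear, and to supply an elementary proof of the required integrality statement.

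Section~2 fixes notation and records two lemmas. Theorem~\ref{general} is proved in Section~3, and its hypotheses are checked in Sections~4 and~5. Section~6 proves the $q$-expansion lemma; a reader who is content to quote \cite{DR} may omit it.

\section{Preliminaries}

Put $e(x):=e^{2\pi ix}$, $q^\nu:=e(\nu z)$, $\Delta:=\eta^{24}$ and $T^r:=\smat1r01$. Fix $k\in\frac12\Z$. For $F:\HH\to\C$, $r\in\Q$ and $\ga=\smat abcd\in\SL_2(\Q)$ we write
\[
F_r(z):=F(z+r),\qquad (F|\ga)(z):=(cz+d)^{-k}F(\ga z),
\]
using the principal branch. Directly from these definitions we have
\begin{equation}\label{move}
F_r|\ga=\big(F|(T^r\ga T^{-s})\big)_s\qquad(r,s\in\Q).
\end{equation}
All limits and estimates as $y\to\infty$ are uniform in $\operatorname{Re}z$.

Let $L$ be a positive multiple of $24$. We say that $F$ has \emph{weight $k$ and level $L$} if
\[
F|\ga=\leg cd^{2k}F\qquad\text{for all }\ga\in\Gamma(L).
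\]
Here $\leg cd$ is the Kronecker symbol; if $c\ne0$ and $4\mid c$, then it is a Dirichlet character in $d$ modulo $|c|$. We say that $F$ is \emph{modular} if it has a weight and a level, and if for each $\ga\in\SL_2(\Z)$ we have $F|\ga=O(e^{Cy})$ for some $C$. The function $\eta$ has weight $1/2$ and level $24$ \cite[Ch.~4, Theorem~2]{Knopp}. Products and quotients of functions of level $L$ have level $L$.

\begin{lemma}\label{shift}
Suppose that $F$ has weight $k$ and level $L$.
\begin{enumerate}
\item[(a)] If $m\ge1$ and $r\in\frac1m\Z$, then $F(mz)$ has level $Lm$ and $F_r$ has level $Lm^2$.
\item[(b)] Let $\ga=\smat abcd\in\SL_2(\Z)$, where $c$ is a positive square. If $s\in\Q$ and $cs,\,cs^2\in L\Z$, then
\[
F_{a^2s}|\ga=(F|\ga)_s.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\ga\in\Gamma(Lm)$, then $\smat a{mb}{c/m}d\in\Gamma(L)$ and $\leg md=1$. This gives the first claim. If $\ga\in\Gamma(Lm^2)$, then $T^r\ga T^{-r}$ lies in $\Gamma(L)$ and has bottom row $(c,d-cr)$. Since $cr$ is a multiple of $c/m^2$, we have $\leg c{d-cr}=\leg{c/m^2}{d-cr}=\leg cd$. Now use \eqref{move} with $s=r$.

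(b) We may assume that $s\ne0$. We have $T^{a^2s}\ga T^{-s}=\delta\ga$, where
\[
\delta=\begin{pmatrix}1+acs+a^2c^2s^2&-a^3cs^2\\ c^2s&1-acs\end{pmatrix}\in\Gamma(L).
\]
As $c$ is a square, $\leg{c^2s}{1-acs}=\leg{cs}{1-acs}=1$, and so $F|\delta=F$. Both $\ga$ and $\delta\ga$ have lower left entry $c>0$, so the branches agree and $F|(\delta\ga)=(F|\delta)|\ga=F|\ga$. Now use \eqref{move}.
\end{proof}

Let $R_M$ be the ring of modular functions for $\Gamma(M)$ which are holomorphic on $\HH$, are meromorphic at the cusps, and have Fourier coefficients in $\Q(e(1/M))$. Fix an extension $v$ of the $\ell$-adic valuation to $\overline\Q$. For $h\in R_M$, let $v(h)$ be the infimum of $v$ on the coefficients of $h$. The next lemma is a case of \cite[VII, Corollaire~3.12]{DR}. We prove it in Section~6.

\begin{lemma}\label{qexp}
Let $h\in R_M$ and $\ga=\smat abcd\in\SL_2(\Z)$. If $a>0$, $\ell\nmid a$ and $v(c)\ge v(M)$, then $v(h\circ\ga)=v(h)$.
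\end{lemma}

Finally, we state the theorem of Zwegers \cite{Zwegers} on $f$ and $\omega$. There are functions
\begin{equation}\label{Hdef}
\begin{aligned}
H_0(z)&=q^{-1/24}f(q)+\sum_{n\in\Z}\beta_{0,n}(y)q^{-(6n+1)^2/24},\\
H_1(z)&=2q^{1/3}\omega(q^{1/2})+\sum_{n\in\Z}\beta_{1,n}(y)q^{-(3n+1)^2/6},\\
H_2(z)&=2q^{1/3}\omega(-q^{1/2})+\sum_{n\in\Z}\beta_{2,n}(y)q^{-(3n+1)^2/6},
\end{aligned}
\end{equation}
in which the three sums tend to $0$ as $y\to\infty$, such that
\begin{equation}\label{Htrans}
\begin{aligned}
(H_0,H_1,H_2)(z+1)&=\big(e(-\tfrac1{24})H_0,\ e(\tfrac13)H_2,\ e(\tfrac13)H_1\big)(z),\\
(H_0,H_1,H_2)(-1/z)&=\sqrt{-iz}\,(H_1,\ H_0,\ -H_2)(z).
\end{aligned}
\end{equation}
(Zwegers writes the sums as period integrals of cuspidal unary theta series. Under this integration a term $q^\nu$ becomes a constant times $q^{-\nu}\int_{2y}^\infty e^{-2\pi\nu x}x^{-1/2}\,dx$, which gives \eqref{Hdef}.)

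\section{Proof of Theorem \ref{general}}

Let $F$ have weight $k$ and level $L$, and put $\tau:=t+\kappa$. Write $m=m_1m_2$, where every prime factor of $m_1$ divides $\ell N$ and $(m_2,\ell N)=1$. By hypothesis and the Chinese remainder theorem, there is a positive integer $a$, prime to $\ell N$, such that $a^2$ is as close as we like to $-\mu/\tau$ in $\Z_p$ for every $p\mid m_1$. We fix such an $a$ with
\begin{equation}\label{achoice}
a^2\tau+\mu\in m_1\Z_p\qquad\text{for all primes }p\mid m_1.
\end{equation}
This is the only property of the progression which we will use.

Take an odd prime $P\nmid\ell Nm$ at which $\kappa$ is integral and $\mu$ is a unit. Replace $t\pmod m$ by a subprogression modulo $mP$ on which $-\tau/\mu$ is a quadratic non-residue modulo $P$. This affects neither $m_1$ nor \eqref{achoice}. Now no exponent $-\mu n^2$ lies in $\tau+m\Z$, so
\begin{equation}\label{sieve}
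g:=\frac1m\sum_{r\in\frac1m\Z/\Z}e(-\tau r)F_r=\sum_nA(mn+t)q^{mn+\tau}.
\end{equation}
Each summand $e(-\tau r)F_r$ depends only on $r$ modulo $1$, since $F_1=e(\kappa)F$.

For $\ga=\smat abcd\in\SL_2(\Z)$ (arbitrary for the moment) and $r\in\Q$, let $w$ be the positive rational number for which $w(a+cr)$ and $wc$ are coprime integers. These integers form the first column of some $\ga_r\in\SL_2(\Z)$, and $T^r\ga=\ga_r\smat{1/w}*0w$. Thus for some $r'\in\Q$ we have
\begin{equation}\label{growth}
\big|(F_r|\ga)(z)\big|=w^{-k}\,\big|(F|\ga_r)(z/w^2+r')\big|.
\end{equation}
In particular, $g$ grows at most exponentially at each cusp. It is holomorphic by \eqref{sieve}, and it has level $Lm^2$ by Lemma~\ref{shift}(a). Therefore
\[
h:=g^{24}/\Delta^{2k}\in R_{Lm^2}.
\]

We now choose the cusp. By \eqref{achoice} there is a positive integer $D$, prime to $m_1$, with
\begin{equation}\label{Dchoice}
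D(a^2\tau+\mu)\in m_1\Z.
\end{equation}
We may take $D$ to be a multiple of the part of $L$ which is prime to $\ell N$. Let $c$ be an even power of $\ell N$ which is so large that
\[
Lm_1^2\mid cD,\qquad \ell Nm_1\mid c,\qquad v(c)\ge v(Lm^2).
\]
Let $\ga\in\SL_2(\Z)$ have first column $(a,c)$, with $a$ as in \eqref{achoice}. We claim that
\begin{equation}\label{lead}
\lim_{y\to\infty}q^\mu\,(g|\ga)=\frac{u_\ga}{m_2}.
\end{equation}

Consider first the $m_1$ terms of \eqref{sieve} with $r\in\frac1{m_1}\Z/\Z$. As $(a^2D,m_1)=1$, these classes are represented by $r=a^2s$, where $s=D\lambda/m_1$ and $0\le\lambda<m_1$. Lemma~\ref{shift}(b) and \eqref{Dchoice} give
\[
q^\mu e(-\tau r)\,F_r|\ga=q^\mu e(-a^2\tau s)\,(F|\ga)_s\longrightarrow e\big(-(a^2\tau+\mu)s\big)\,u_\ga=u_\ga.
\]

For each of the other terms, the denominator $w$ of $cr$ is a divisor of $m_2$ which is greater than $1$. The integer $wcr$ is prime to $w$ and divisible by $\ell N$, so $wa+wcr$ is prime to $wc$. Hence this $w$ is the one in \eqref{growth}, and $\ga_r\in\Gamma_0(N)$. It follows that $F_r|\ga=O(|q|^{-\mu/w^2})$, and these terms contribute nothing to the limit. This proves \eqref{lead}.

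By \eqref{lead}, the leading coefficient of $h\circ\ga=(g|\ga)^{24}/\Delta^{2k}$ is $(u_\ga/m_2)^{24}$, which is prime to $\ell$. So Lemma~\ref{qexp} gives $v(h)=v(h\circ\ga)\le0$. Since $\Delta^{-2k}$ has integer coefficients, we conclude that $g\not\equiv0\pmod\ell$.\qed

\section{Proof of Theorems \ref{thmf} and \ref{thmomega}}

We apply Theorem~\ref{general} to $H_0(z)$ and to $\Omega(z):=H_1(2z)$. In this section $\zeta$ denotes a root of unity which may change from one occurrence to the next.

Attach to $H_0,H_1,H_2$ the row vectors $(0,1),(1,0),(1,1)$ modulo $2$. By \eqref{Htrans}, the two standard generators of $\SL_2(\Z)$ permute the functions, up to roots of unity, exactly as they permute the vectors. Therefore for every $\ga=\smat abcd\in\SL_2(\Z)$, each $H_i|\ga$ is of the form $\zeta H_{i'}$, and
\begin{equation}\label{perm}
H_0|\ga=\zeta H_0\ \text{ if $c$ is even},\qquad
H_1|\ga=\begin{cases}\zeta H_0&\text{if $a$ is even},\\ \zeta H_1\text{ or }\zeta H_2&\text{if $a$ is odd}.\end{cases}
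\end{equation}
By \eqref{Hdef} we have $q^{1/24}H_0\to1$ and $H_1,H_2\to0$ as $y\to\infty$.

Next we check that $H_0$ and $\Omega$ have a level. (A sharper statement for $H_0$ is in \cite{BO}.) By \eqref{Htrans}, the function $\phi(z):=H_0(z)\eta^2(2z)/\eta^3(z)$ has period $1$. Moreover $\phi(-1/z)$ is a constant multiple of $H_1(z)\eta^2(z/2)/\eta^3(z)$, which is multiplied by $e(\frac43)e(-\frac13)=1$ under $z\mapsto z+4$. So $\phi$ is invariant under $\smat1101$ and $\smat1041$, which together with $-I$ generate $\Gamma_0(4)$. By Lemma~\ref{shift}(a), $H_0$ has level $48$; that is, $H_0/\eta$ is invariant under $\Gamma(48)$. This subgroup is normal, so $(H_1/\eta)(z)=(H_0/\eta)(-1/z)$ is also invariant, and $\Omega$ has level $96$.

\begin{proof}[Proof of Theorem \ref{thmf}]
Take $F=H_0$, $\ell=3$, $N=2$ and $\mu=-\kappa=1/24$. By \eqref{perm}, each $u_\ga$ is a root of unity. The number $-(t+\kappa)/\mu=1-24t$ is congruent to $1$ modulo $24$, so it is the square of a unit in $\Z_2$ and in $\Z_3$.
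\end{proof}

\begin{proof}[Proof of Theorem \ref{thmomega}]
Take $F=\Omega$, $\ell=3$, $N=1$, $\kappa=2/3$ and $\mu=1/48$. Then $\Omega$ has the form \eqref{expansion} with $A(n)=2c(n)$, because $(3n+1)^2/3=\mu(12n+4)^2$. For $\ga=\smat abcd\in\SL_2(\Z)$ we have
\[
(\Omega|\ga)(z)=\begin{cases}
\Big(H_1\big|\smat a{2b}{c/2}d\Big)(2z)&\text{if $c$ is even},\\[6pt]
2^{-1/2}\Big(H_1\big|\smat{2a}{b-ad}c{d(1-c)/2}\Big)\big(\frac{z+d}2\big)&\text{if $c$ is odd}.
\end{cases}
\]
If $c$ is even then $a$ is odd, and \eqref{perm} gives $u_\ga=0$. If $c$ is odd, and in particular if $c$ is a power of $3$, it gives $u_\ga=2^{-1/2}\zeta$. Finally, $-(t+\kappa)/\mu=-48t-32$ is congruent to $1$ modulo $3$, so it is the square of a unit in $\Z_3$.
\end{proof}

\section{Proof of Theorem \ref{thmeta}}

In both cases of \eqref{shapes}, $F$ is modular of level $24N$. Some power of $F$ transforms under $\Gamma_0(N)$ with integral weight and trivial character, so for $\ga\in\Gamma_0(N)$ the function $F|\ga$ is a root of unity times $F$. Take $\kappa=B/24$ and $\mu=-n_0-B/24$. Then each $u_\ga$ is a root of unity.

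Let $p$ be a prime dividing $(m,\ell N)$. Either $p=\ell$, or $p$ divides $m$ but not $Q_{m,B}$. In both cases $p\in\{2,3\}$ and $p\nmid B$. Hence
\[
-\frac{t+\kappa}\mu=\frac{24t+B}{24n_0+B}\in1+24\Z_p
\]
is the square of a $p$-adic unit, and Theorem~\ref{general} applies.\qed

\section{Proof of Lemma \ref{qexp}}

For $\ell\nmid M$ the lemma goes back to Igusa \cite{Igusa}. The use of the decomposition group of $v$ in questions of this kind is familiar from the work of Hida \cite{Hida}. Here we bound that group from below by means of a modular unit.

Let $K:=\Q(e(1/M))$, and let $j$ be the modular invariant. We use three classical facts.
\begin{enumerate}
\item The fraction field of $R_M$ is a Galois extension of $K(j)$, with group $\SL_2(\Z/M\Z)/\{\pm I\}$ acting by composition \cite[Theorem~6.6 and Proposition~6.9]{Shimura}.
\item The coefficients of an element of $R_M$ have bounded denominators (multiply by a power of $\Delta$ and apply \cite[Theorem~3.52]{Shimura}). So by Gauss' lemma $v$ extends to a discrete valuation of the fraction field.
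\item In a finite Galois extension, the fixed field of the decomposition group of a discrete valuation has the same residue field as the ground field \cite[Ch.~I, \S7]{Serre}.
\end{enumerate}
We denote reduction by a bar. If $\F$ is the residue field of $K$, then $\bar j=q^{-1}+\cdots$ is transcendental over $\F$, and the residue field of $K(j)$ is $\F(\bar j)$.

Let $G\subseteq\SL_2(\Z/M\Z)$ be the stabilizer of $v$. It contains $T$, which multiplies Fourier coefficients by roots of unity. Let $p\ne\ell$ be a prime dividing $M$. We claim that some $\delta\in G$ has lower left entry prime to $p$.

If not, then $G$ fixes $\psi(z):=\Delta(pz)/\Delta(z)$, and $\bar\psi\in\F(\bar j)$ by (3). The conjugates of $\psi$ are $\psi$ itself and the functions
\[
p^{-12}\,\Delta\Big(\frac{z+\lambda}p\Big)\Big/\Delta(z),\qquad0\le\lambda<p.
\]
These and their reciprocals are holomorphic on $\HH$ and have $v$-integral expansions, so their elementary symmetric functions are polynomials in $j$ with $v$-integral coefficients. Thus $\bar\psi$ and $1/\bar\psi$ are integral over the polynomial ring $\F[\bar j]$. As this ring is integrally closed, $\bar\psi$ is one of its units, and is therefore constant. But $\psi=q^{p-1}+\cdots$. This proves the claim.

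Write $\SL_2(\Z/M\Z)$ as a product over the prime powers exactly dividing $M$. A suitable power $T_p$ of $T$ equals $T$ in the factor at $p$ and is trivial in the others. After multiplying $\delta$ on the left by a power of $T$, we may assume that its component at $p$ is $\smat0*x*$, with $x$ a unit. Then $\delta T_p\delta^{-1}\in G$ equals $\smat10{-x^2}1$ at $p$ and is trivial elsewhere. Taking products of powers of these elements, as $p\ne\ell$ varies, we find that
\begin{equation}\label{lower}
U:=\smat10c1\ \text{ preserves $v$ on $R_M$ whenever $v(c)\ge v(M)$.}
\end{equation}

Finally, let $h$ and $\ga$ be as in the lemma. The function $h_1(z):=h(az)$ lies in $R_{aM}$ and has the same coefficients as $h$. Since $v(aM)=v(M)$, we may apply \eqref{lower} at level $aM$ to get $v(h_1\circ U)=v(h)$. From $ad-bc=1$ we have $\ga z=a\cdot U(az+b)$, so
\[
h(\ga z)=(h_1\circ U)(az+b).
\]
The substitution $z\mapsto az+b$ rescales the exponents and multiplies the coefficients by roots of unity. Hence $v(h\circ\ga)=v(h)$.\qed

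\end{document}
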